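\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\B}{\mathscr B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lcap}{\operatorname{Cap}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title{Gaussian bounds for the heat kernel of plane elasticity:
a necessary and sufficient condition on the Dirichlet set}
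\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system of plane elasticity with bounded measurable coefficients,
with mixed boundary conditions in a Jones domain or with the Dirichlet condition
in any bounded open set. We characterize the Dirichlet sets for which the heat
kernel of every such system has a Gaussian bound. The criterion is a growth
condition on the blocks of the Wiener series. It is strictly weaker than the
corkscrew and capacity density conditions. For an arbitrary Dirichlet set, the
Gaussian bound holds up to a power $\alpha<1/2$ of a logarithm in each space
variable, and the threshold $1/2$ is optimal.
\end{abstract}

\section{Introduction}
Let $\Omega$ be a bounded open subset of $\R^2$, and let
\[
Lu=\frac{\partial}{\partial x_\alpha}\Big(A^{\alpha\beta}(x)
\frac{\partial u}{\partial x_\beta}\Big),\qquad
\B(u,v)=a^{\alpha\beta}_{ij}\frac{\partial u^j}{\partial x_\beta}
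\frac{\partial v^i}{\partial x_\alpha},
\]
where $u,v$ take values in $\R^2$, $A^{\alpha\beta}=(a^{\alpha\beta}_{ij})$, and
repeated indices are summed. Write $\ep(u)=\frac12(\nabla u+\nabla u^T)$. By an
\emph{elasticity tensor} we mean real measurable coefficients such that, for some
$\kappa_1,\kappa_2>0$ and all $u$,
\begin{equation}\label{ell}
a^{\alpha\beta}_{ij}=a^{\beta\alpha}_{ji}=a^{i\beta}_{\alpha j},\qquad
\kappa_1|\ep(u)|^2\le\B(u,u)\le\kappa_2|\ep(u)|^2 .
\end{equation}
We require the displacement to vanish on a set $D\subset\partial\Omega$ and the
traction to vanish on the rest of the boundary. The question is when the heat
kernel $K$ of this problem has the Gaussian bound
\begin{equation}\label{G}\tag{G}
|K(x,y,t)|\le\frac{C}{t\wedge1}\exp\Big\{-\frac{\vartheta|x-y|^2}{t}\Big\},
\qquad x,y\in\Omega,\quad t>0 .
\end{equation}

Taylor, Kim and Brown \cite{TKB} work under a hypothesis called H1. It asks that
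either $D=\partial\Omega$, or $\Omega$ be an $(\epsilon,\delta)$-domain of Jones
\cite{J} and $D$ be empty or contain a Lipschitz portion. They deduce \eqref{G}
from a further hypothesis H3, a decay of energy which gives H\"older continuity
up to the boundary. In the plane they obtain H3 for every tensor when $\Omega$ is
Lipschitz and $D$ satisfies a corkscrew condition.

We determine, under H1 alone, all planar pairs $(\Omega,D)$ for which \eqref{G}
holds for every tensor. Cut the Wiener series of the Dirichlet set at a point
into consecutive blocks of sum about $1$, and let $\ell_k$ be the number of terms
in the $k$th block. The criterion is that, for each $M$, the products
$\prod_{k<m}\min(M,\ell_{k+1}/\ell_k)$ grow subexponentially in $m$, uniformly in
the point and the initial scale; see Theorem~\ref{thm2}. It is neither a
thickness nor a thinness condition: Section~\ref{sec:ex} exhibits a decreasing
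family of sets $F_\sigma$, $\sigma>0$, for which it holds exactly when
$\sigma\ne2$. Sufficiency follows from an estimate valid for every Dirichlet set
(Theorem~\ref{thm1}). The same method shows that no condition on $D$ is needed
for continuous coefficients in a $C^1$ domain (Theorem~\ref{thm3}).

The proofs rest on the fact that the means $U_i$ of a solution over shrinking
discs approximately obey a recursion $U_{i+1}=(I-S_iP_i)U_i$. The matrices $S_i$
and $P_i$ are symmetric and nonnegative, but they need not commute. Two families
of stiff, nearly parallel fibres can therefore act as a lever that amplifies the
displacement. Growth of $\ell_k$ is what allows such levers to be put in series.

Let us place this among earlier work. Planar Gaussian bounds without a maximum
principle go back to Auscher, McIntosh and Tchamitchian \cite{AMT}. See \cite{AT}
for Lipschitz domains, \cite{CDK} for systems, and \cite{DK,TKB2} for Green's
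matrices. The most general planar result for mixed problems that we know is due
to B\"ohnlein, Ciani and Egert \cite{BCE}. It concerns scalar operators with
complex coefficients, on sets that are locally uniform near the Neumann part,
with $D$ Ahlfors regular of dimension one. Geometric hypotheses of this kind
force H\"older continuity at the boundary, which we neither assume nor claim. We
borrow Widman's hole filling \cite{W}, and Maz'ya's capacitary Poincar\'e
inequality and Wiener-type decay estimates \cite{M1,M2}. Maz'ya's treatment of
constant coefficients in the critical dimension \cite{M2} is a precursor of
Theorem~\ref{thm3}. For the off-diagonal decay we use the wave equation method of
\cite{CGT,S}.

Our results are confined to the plane. In higher dimensions De Giorgi's unbounded
solution \cite{DG}, being a gradient, also solves a system of the form
\eqref{ell}. No condition on $D$ can then give Gaussian bounds for all tensors.

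Section~\ref{sec:pre} fixes the setting and states the criterion. The theorems
are in Section~\ref{sec:main}, and examples and Green's functions are discussed
in Section~\ref{sec:app}. Section~\ref{sec:pf} contains the proofs, except for
three lemmas that are left to the Appendix.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation and definitions}
Throughout, $G\subset\R^2$ is a bounded connected $(\epsilon,\delta)$-domain,
$F\subset\bar G$ is closed, and $\Omega=G\setminus F$. We use the quasicontinuous
representatives on $\bar G$ of functions in $W^{1,2}(G)$; ``q.e.'' means outside
a set of capacity zero. Put
\[
V=\{u\in W^{1,2}(G)^2: u=0\text{ q.e.\ on }F\},\qquad \E(u,v)=\int_G\B(u,v).
\]
The space $V$ is the closure of the smooth fields vanishing near $F$
\cite[Theorem~9.1.3]{AH}. We single out two cases:
\begin{enumerate}[(I)]
\item $G$ is a Lipschitz domain, and $F$ is arbitrary;
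\item $F\subset\partial G$.
\end{enumerate}
The Dirichlet problem in any bounded open set $\Omega$ falls under (I), with $G$
a large disc and $F=\bar G\setminus\Omega$. The mixed problem in a Jones domain
is (II), with $G=\Omega$ and $F=\bar D$. Thus the two cases cover H1.

The second Korn inequality holds in $G$ \cite{DM}. Hence $\E$ is closed on $V$
and defines a self-adjoint operator $A=-L\ge0$ in $L^2(\Omega)^2$. By Morrey's
interior estimate in the plane, the domain of $A$ embeds in
$C^\mu_{loc}(\Omega)^2$ for some $\mu>0$. So $e^{-tA}$ has a kernel $K(x,y,t)$
that is continuous on $\Omega\times\Omega$. Under H1 this is the heat kernel of
\cite{TKB}, by the representation formula in Theorem~3.1 there.

For Lipschitz $\eta$ and $\phi$, the symmetry of $\B$ gives
\begin{equation}\label{cac}
\E(\eta u,\eta u)\le\E(u,\eta^2u)+\kappa_2\int_G|u|^2|\nabla\eta|^2
\end{equation}
and $\E(e^\phi u,e^{-\phi}u)\ge-\kappa_2\|\nabla\phi\|_\infty^2\|u\|_2^2$. The
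latter yields the Davies--Gaffney estimate: between sets at distance $\rho$, the
$L^2$ norm of $e^{-tA}$ is at most $e^{-\rho^2/(4\kappa_2t)}$. By
\cite[Theorem~2]{S} this is equivalent to finite propagation speed:
\begin{equation}\label{wave}
\cos(s\sqrt A)\ \text{ enlarges supports by at most }\ \sqrt{\kappa_2}\,|s| .
\end{equation}

\subsection{The condition on the Dirichlet set}
Let $\Lcap$ be logarithmic capacity, so that $\Lcap\bar B(x,r)=r$. For
$x\in\bar G$ and integers $j\ge0$, write $B_j=B(x,2^{-j})$ and
\[
p_j=p_j(x)=\Big(\log_2\frac{2^{1-j}}{\Lcap(F\cap\bar B_j)}\Big)^{-1}\in[0,1],
\qquad W(j,k)=\sum_{i=j}^{k-1}p_i .
\]
The number $p_j$ is comparable to the condenser capacity
$\capa(F\cap\bar B_j,B_{j-1})$, so $\sum p_j$ is the Wiener series of $F$ at $x$.
Given $j_0$, let $j_{k+1}$ be the least index with $W(j_k,j_{k+1})\ge1$, or
$\infty$ if there is none. The $k$th \emph{block} is $[j_k,j_{k+1})$, and its
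length is $\ell_k=j_{k+1}-j_k$. For $M>1$ put
\[
\Theta_M(x,r)=\sup\ \Big(1-\frac1M\Big)^m\ \prod_{k=0}^{m-1}
\min\Big(M,\frac{\ell_{k+1}}{\ell_k}\Big).
\]
The supremum is over all $j_0\ge0$ with $2^{-j_0}\le r$ and all $m$ such that
$\ell_0,\dots,\ell_m$ are finite. The value $1$, for $m=0$, is always included.
Our condition is
\begin{equation}\label{W}\tag{W}
\sup_{x\in\bar G}\Theta_M(x,1)<\infty\quad\text{for every }M>1 .
\end{equation}

Monotonicity of $\Lcap$ gives the first of the inequalities
\begin{equation}\label{mono}
1/p_{j+1}\ge1/p_j-1,\qquad p_k\le e^{W(j,k)+1}p_j\quad(j\le k).
\end{equation}
The second follows by iterating $p_{j+1}\le p_j(1+p_{j+1})$. A finite block has
sum in $[1,2)$, so for such a block
\begin{equation}\label{blocks}
p_{j_k}\ge\frac c{\ell_k},\qquad
p_i\le\frac C{\ell_k}\quad\Big(j_k+\frac{\ell_k}2\le i\le j_{k+1}\Big),\qquad
\ell_k\le C\ell_{k+1}.
\end{equation}

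\subsection{Local inequalities and their consequences}
Unless stated otherwise, constants depend only on $G,\kappa_1,\kappa_2$. From now
on, indices of discs exceed a large integer $j_*(G)$. Fix $x\in\bar G$ and put
\begin{gather*}
G_j=G\cap B_j,\qquad R_j=G_j\setminus G_{j+1},\\
\tau(y)=-\log_2|y-x|,\qquad \eta_j=\min(1,(\tau-j)_+).
\end{gather*}
Let $H_j$ consist of the fields in $W^{1,2}(G)^2$ that vanish q.e.\ outside
$B_j$, and let $V_j=V\cap H_j$. A field $u\in W^{1,2}(G)^2$ is a \emph{solution
in $G_j$} if $u=0$ q.e.\ on $F\cap B_j$ and $\E(u,v)=0$ for $v\in V_j$. It is a
\emph{free solution} in $G_j$ if $\E(u,v)=0$ for $v\in H_j$.

For any $u$, let $U_j$ be its mean over $G_j$, let $m_j(u)=m_j$ be its root mean
square over $G_j$, and let
\[
E_j=\int_{G_j}|\nabla u|^2,\qquad g_j=m_j(u-U_j)+\|\nabla u\|_{L^2(R_j)} .
\]
There is an integer $a=a(G)\ge1$ such that, with constants depending only on $G$,
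\begin{gather}
g_j\le C\sum_{i\ge j-a}2^{j-i}\|\nabla u\|_{L^2(R_i)},\quad
\sum_{i\ge j}g_i^2\le CE_{j-a},\quad |U_{j+1}-U_j|\le Cg_j,\label{poin}\\
p_jm_j^2\le CE_{j-a}\quad\text{if $u=0$ q.e.\ on }F\cap\bar B_j,\label{maz}\\
4^j\|v\|_2^2\le C\|\nabla v\|_2^2\le C'\|\ep(v)\|_2^2\quad\text{for }v\in H_j .
\label{korn}
\end{gather}
Indeed, $|R_j|\ge c4^{-j}$. By \cite[Theorem~10.2]{BBHT}, $u$ has an extension
$\tilde u$ with
\[
\|\nabla^l\tilde u\|_{L^q(B(z,r))}\le C\|\nabla^lu\|_{L^q(G\cap B(z,Cr))}
\]
for $l=0,1$, $q=1,2$, $z\in\partial G$ and small $r$. The $L^1$--$L^2$
Sobolev--Poincar\'e inequality on discs now gives \eqref{poin}, and the
capacitary Poincar\'e inequality \cite[Chapter~14]{M1} gives \eqref{maz}. The
first part of \eqref{korn} follows from \eqref{poin}, as $v=0$ on $R_{j-1}$. For
large $j$ it absorbs the lower order term in Korn's inequality.

Applying \eqref{maz} to $v-\xi$, with a compact set
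$X\subset\bar G\cap\bar B_{j+1}$ in place of $F$, we also get
\begin{equation}\label{caplow}
\|\nabla v\|_2^2\ge c|\xi|^2\capa(X,B_j)\quad
\text{if $v\in H_j$ and $v=\xi$ q.e.\ on }X .
\end{equation}

We fix two families of Lipschitz cutoffs with values in $[0,1]$. The function
$\phi_j$ equals $1$ q.e.\ on $F\cap\bar B_j$, vanishes outside $B_{j-1}$, and has
$\int_{\R^2}|\nabla\phi_j|^2\le Cp_j$. The function $\psi_j$ equals $1$ q.e.\ on
$F\cap\{j\le\tau\le j+1\}$ and vanishes outside $\{j-1<\tau<j+2\}$. We choose it
so that $\gamma_j=\int_{\R^2}|\nabla\psi_j|^2$ is at most twice the infimum under
these constraints. Then $4^j\int\psi_j^2\le C\gamma_j\le C'p_j$.

\begin{lemma}\label{lem:rings}
For $j\le k$ we have $\sum_{i=j}^k\gamma_i\le Ce^{2W(j,k)}p_j$, with $C$ absolute.
\end{lemma}
\begin{proof}See Appendix~\ref{app1}.\end{proof}

\begin{lemma}\label{lem:decay}
A solution in $G_j$ satisfies $E_k\le Ce^{-cW(j,k)}E_j$ for $k\ge j$. A free
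solution satisfies $E_k\le Ce^{-c(k-j)}E_j$.
\end{lemma}
\begin{proof}
Let $i\ge j+a$. Apply \eqref{cac} to $\eta_i(u-U_i)$, and use \eqref{korn} and
$\E(u,\eta_i^2u)=0$. This gives
\[
E_{i+1}\le Cg_i^2+C|U_i|\,\|\nabla u\|_{L^2(R_i)} .
\]
Put $\Delta=E_{i-a}-E_{i+l}$. By \eqref{poin}, $g_i^2\le C\Delta+C4^{-l}E_{i-a}$.
For a fixed large $l$, \eqref{maz} therefore yields
$E_{i-a}\le C\Delta+C(E_{i-a}\Delta/p_i)^{1/2}$. Thus
$E_{i+l}\le(1-cp_i)E_{i-a}$. Iterate along the residue class modulo $a+l$ that
carries the largest share of the sum. For a free solution the term with $|U_i|$
is absent, and $p_i$ may be replaced by $1$.
\end{proof}

\begin{lemma}\label{lem:green}
Given $j<k$, there is a matrix field $\Gamma$ in $W^{1,2}(G)$ such that
$\E(\Gamma\xi,v)=\xi\cdot\zeta$ whenever $v\in H_{j-1}$ equals a constant $\zeta$
on $G_{k+3}$. Its means $\Gamma_i$ over $G_i$ satisfy, for $j\le i\le k$,
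\[
\|\nabla\Gamma\|_{L^2(R_i)}+|\Gamma_{i+1}-\Gamma_i|
+\|\Gamma-\Gamma_i\|_{L^\infty(G_{i-1}\setminus G_{i+2})}\le C .
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app2}.\end{proof}

\section{Main theorems}\label{sec:main}
\begin{theorem}\label{thm1}
Assume \eqref{ell} and let $0<\vartheta<1/(4\kappa_2)$. There are $M>1$, $C$ and
$\alpha\in(0,1/2)$, depending only on $G,\kappa_1,\kappa_2,\vartheta$, such that
for every closed $F\subset\bar G$, all $x,y\in\Omega$ and all $t>0$,
\begin{equation}\label{main1}
|K(x,y,t)|\le\frac{C}{t\wedge1}\,\Theta_M(x,\sqrt t)^{1/2}\,
\Theta_M(y,\sqrt t)^{1/2}\exp\Big\{-\frac{\vartheta|x-y|^2}{t}\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{logb}
\Theta_M(x,r)^{1/2}\le\Big(1+\log_2^+\frac{r\wedge1}{\dist(x,F)}\Big)^{\alpha}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Assume \textup{(I)} or \textup{(II)}; in particular, H1 suffices. The following
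are equivalent.
\begin{enumerate}[a)]
\item $F$ satisfies \eqref{W}.
\item For every elasticity tensor, \eqref{G} holds with every
$\vartheta\in(0,1/(4\kappa_2))$.
\item For every elasticity tensor, $t|K(x,x,t)|$ is bounded on
$\Omega\times(0,1]$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sharp}
The threshold $1/2$ for $\alpha$ is optimal. Let $G=(-1,1)\times(0,1)$ and let
$F$ be the set $F_2$ of Section~\ref{sec:ex}. For each $\alpha\in(0,1/2)$ there
is a tensor for which $t|K(x,x,t)|\log^{-2\alpha}(2+1/\dist(x,F))$ is unbounded
on $\Omega\times(0,1]$. This is proved in Section~\ref{sec:pf2}.
\end{remark}

\begin{theorem}\label{thm3}
Let $G$ be of class $C^1$ and let the tensor be uniformly continuous on $G$. Then
\eqref{G} holds for every closed $F\subset\bar G$ and every
$\vartheta\in(0,1/(4\kappa_2))$, with $C$ independent of $F$.
\end{theorem}

\section{Applications}\label{sec:app}
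\subsection{Some examples}\label{sec:ex}
\begin{enumerate}[1.]
\item Suppose that $\Lcap(F\cap\bar B(z,r))\ge cr$ for $z\in F$ and $r\le1$.
Then $p_j(x)\ge c'$ if $2^{-j}\ge2\dist(x,F)$, and $p_j(x)=0$ if
$2^{-j}<\dist(x,F)$. Finite blocks have bounded length, so \eqref{W} holds. This
covers $F=\emptyset$, the corkscrew condition of \cite{TKB}, and Ahlfors regular
sets of any positive dimension, in any Jones domain.

\item For $\sigma>0$ consider the subset of the horizontal axis
\[
F_\sigma=\{0\}\cup\bigcup_{j\ge1}I_j,\qquad I_j=[2^{-j},\,2^{-j}+2^{-j-j^\sigma}],
\]
with $G$ the unit disc or $(-1,1)\times(0,1)$. We claim that \eqref{W} holds if
and only if $\sigma\ne2$.

For any $n\ge1$, subadditivity gives $p_j(0)\le C/n+C\sum_{i=j}^{j+n}i^{-\sigma}$.
For $n\le j$, spreading a unit mass equally over $I_{j+1},\dots,I_{j+n}$ gives
$1/p_j(0)\le C(n+j^\sigma/n)$. Therefore
\[
p_j(0)\asymp j^{-\sigma/2}\quad(\sigma\le2),\qquad
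p_j(0)\asymp j^{1-\sigma}\quad(\sigma\ge2).
\]
If $\sigma=2$, then $1+c\le j_{k+1}/j_k\le C$ and $\ell_k\asymp j_k$ at the
origin, so \eqref{W} fails.

Let $\sigma\ne2$ and $x\in\bar G$. Apart from boundedly many terms, the nonzero
$p_j(x)$ form two stretches. On the first, $2^{-j}\ge4|x|$ and
$p_j(x)\asymp p_j(0)$. On the second, $\bar B_j$ meets just one segment, and
$p_j(x)$ is comparable to a nondecreasing sequence. Within a stretch, a product
of $m$ consecutive ratios $\ell_{k+1}/\ell_k$ telescopes. It is bounded on the
second stretch, and at most $Cm^{\sigma/(2-\sigma)}$ on the first if $\sigma<2$.
If $\sigma>2$, the first stretch contains boundedly many blocks. The remaining
factors in $\Theta_M$ are bounded in number and at most $M$. Thus \eqref{W}
holds.

\item By Theorem~\ref{thm3}, the Dirichlet heat kernel of the Lam\'e system
satisfies \eqref{G} in every bounded open subset of the plane.
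\end{enumerate}

\subsection{Green's function}
The null space of $A$ consists of the rigid displacements in $V$. Let $K_\infty$
be the kernel of the orthogonal projection onto it. As in \cite{TKB}, the Green's
function is $\mathcal G(x,y)=\int_0^\infty(K(x,y,t)-K_\infty(x,y))\,dt$.

\begin{corollary}
If \eqref{W} holds, then for every tensor
$|\mathcal G(x,y)|\le C\big(1+\log(\diam\Omega/|x-y|)\big)$.
\end{corollary}
\begin{proof}
For $t\le1$, integrate \eqref{G} and note that $K_\infty$ is bounded. The
operator $A$ has compact resolvent, and $e^{-A/2}$ maps $L^2$ into $L^\infty$.
Hence $|K-K_\infty|\le Ce^{-ct}$ for $t\ge1$.
\end{proof}

\section{Proofs of main theorems}\label{sec:pf}
\subsection{A recursion for the means}
Fix an integer $n\ge2$. Define symmetric $2\times2$ matrices by
\begin{align*}
P_i\xi\cdot\xi&=\min\{\E(v,v):v\in H_i,\ v=\eta_i\xi\text{ q.e.\ on }F\},\\
S_i^{-1}\xi\cdot\xi&=n\min\{\E(v,v):v\in H_i,\ v=\xi\text{ on }G_{i+n}\}.
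\end{align*}
Both depend only on the tensor in $G_i$. Uniformly in $n$,
\begin{equation}\label{PS}
cp_{i+1}I\le P_i\le Cp_iI,\qquad cI\le S_i\le CI .
\end{equation}
To bound the minima above, test with $\eta_i\phi_i\xi$ and
$n^{-1}\sum_{l=i}^{i+n-1}\eta_l\xi$. To bound them below, use \eqref{caplow} and
the estimate $|\xi|\le Cn^{1/2}\|\nabla v\|_2$, which follows from \eqref{poin}.
Put
\[
\Pi(j,k)=(I-S_{k-1}P_{k-1})\cdots(I-S_jP_j).
\]

\begin{lemma}\label{lem:rec}
If $u$ is a solution in $G_j$ and $k>j$, then
\[
|U_k-\Pi(j,k)U_j|\le Ce^{CW(j,k)}\big(n^{-1/2}|U_j|+nE_{j-a}^{1/2}\big).
\]
\end{lemma}
\begin{proof}
Write $W=W(j,k)$ and $E=E_{j-a}$. Define the force $f_i\in\R^2$ by
$f_i\cdot\xi=-\E(u,\eta_i\xi)$, so that $|f_i|\le Cg_i$.

Let $v^\xi$ be the minimizer for $P_i$; it is $\E$-orthogonal to $V_i$. The
fields $\eta_i\xi-v^\xi$ and $\eta_i(u-U_i)+v^{U_i}$ belong to $V_i$. Therefore
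\[
f_i\cdot\xi=-\E(u-U_i,v^\xi)=P_iU_i\cdot\xi-\E\big((1-\eta_i)(u-U_i),v^\xi\big).
\]
The last integral extends only over $R_i$, and so
\begin{equation}\label{force}
f_i=P_iU_i+O(p_i^{1/2}g_i).
\end{equation}

Take $\Gamma$ from Lemma~\ref{lem:green}, with $k+n$ in place of $k$. The field
\[
\tilde\Gamma=(\eta_i-\eta_{i+n-1})\Gamma-\eta_i\Gamma_i+\eta_{i+n-1}\Gamma_{i+n}
\]
has columns in $H_i$ and equals $\Gamma_{i+n}-\Gamma_i$ on $G_{i+n}$. Its
gradient differs from $\nabla\Gamma$ by $O(1)$ in $L^2(G_i\setminus G_{i+n})$. If
$w^\zeta$ is the minimizer for $S_i$ and $\xi,\zeta$ are unit vectors, then
\[
\xi\cdot\zeta=\E(\Gamma\xi,w^\zeta)
=n^{-1}S_i^{-1}\zeta\cdot(\Gamma_{i+n}-\Gamma_i)\xi+O(n^{-1/2}).
\]
Thus the moving averages $\hat\Gamma_i=n^{-1}\sum_{l=i}^{i+n-1}\Gamma_l$ satisfy
\begin{equation}\label{compl}
\hat\Gamma_{i+1}-\hat\Gamma_i=S_i+O(n^{-1/2}).
\end{equation}

Let $\chi=\eta_j-\eta_k$ and $|\xi|=1$. Testing $\Gamma\xi$ with
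$\chi u-\eta_jU_j+\eta_kU_k$ gives
\[
\xi\cdot(U_k-U_j)=\int_G\chi\,\B(\Gamma\xi,u)+O(g_j+g_k).
\]
Write
$\Gamma\xi=\hat\Gamma_{j+1}\xi+\sum_{j<i<k}\eta_i(\hat\Gamma_{i+1}-\hat\Gamma_i)\xi+\Phi$.
The sum contributes $-\sum_{j<i<k}f_i\cdot(\hat\Gamma_{i+1}-\hat\Gamma_i)\xi$ to
the integral. Also $|\Phi|\le Cn$ on $\supp\chi$. With
$\psi=\max_{j\le i\le k}\psi_i$ we have $(1-\psi)\chi\Phi\in V_j$, whence
\[
\int_G\chi\,\B(\Phi,u)=\E(\psi\chi\Phi,u)+O\big(n(g_j+g_k)\big).
\]
By \eqref{cac} and \eqref{korn} applied to $\psi_i(\Gamma-\Gamma_i)\xi$, we have
$\int\psi_i^2|\nabla\Gamma|^2\le C\gamma_i$. Consequently
$\|\nabla(\psi\chi\Phi)\|_2^2\le Cn^2\sum_{i=j}^k\gamma_i\le Cn^2(1+W)$.
Combining this with \eqref{force}, \eqref{compl}, $|f_j|\le Cg_j$ and
$\sum p_i^{1/2}g_i\le C(WE)^{1/2}$, we obtain
\[
\Big|U_k-U_j+\sum_{i=j}^{k-1}S_iP_iU_i\Big|
\le Cn^{-1/2}\sum_{i=j}^{k-1}p_i|U_i|+Cn(1+W)^{1/2}E^{1/2}.
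\]
The discrete Gronwall inequality gives $|U_k|\le Ce^{CW}(|U_j|+nE^{1/2})$. A
second application, to $U_k-\Pi(j,k)U_j$, proves the lemma.
\end{proof}

Let $u$ be a solution in $G_j$. From \eqref{cac} with
$\eta=l^{-1}\sum_{i=j}^{j+l-1}\eta_i$ we get
\begin{equation}\label{logcac}
E_{j+l}\le Cl^{-1}\max_{j\le i<j+l}m_i^2 .
\end{equation}
Apply Lemma~\ref{lem:rec} with $n=2$, starting from $j+a+1$. Since
$E_{j+1}\le Cm_j^2$ and $m_k\le|U_k|+g_k$, we find
\begin{equation}\label{growth}
m_k\le Ce^{CW(j,k)}m_j\qquad(k\ge j).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $n$ be large, $N=n^3$, and $\|u\|_{(J)}=m_{J-N}(u)$. Suppose that
$1\le W(J,J')\le W_0$ and that $p_i\le N^{-2}$ for $J-N\le i\le J'$. Then every
solution in $G_{J-N}$ satisfies
\[
|U_J|\le C\|u\|_{(J)},\qquad
\|u-\Pi(J,J')U_J\|_{(J')}\le C(W_0)\,n^{-1/2}\|u\|_{(J)} .
\]
\end{lemma}
\begin{proof}
By \eqref{growth} and \eqref{logcac}, $|U_J|\le C\|u\|_{(J)}$ and
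$E_{J-a}\le CN^{-1}\|u\|_{(J)}^2$. Since $J'-J\ge N^2$, we may apply
Lemma~\ref{lem:rec} from $J$ to $J'-N$. It remains to note that
$g_{J'-N}^2\le CE_{J-a}$ and $\Pi(J'-N,J')=I+O(1/N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Let $u$ be a solution in $G_j$, and form the blocks starting from $j_0=j$. For
$k\le l$ with $\ell_l$ finite, we claim that
\begin{equation}\label{two}
m_{j_{k+1}}^2\le C_*m_{j_k}^2,\qquad
m_{j_l}^2\le C_*e^{-c_*(l-k)}\frac{\ell_l}{\ell_k}\,m_{j_k}^2 .
\end{equation}
The first inequality follows from \eqref{growth}. So does the second if
$l-k\le a+1$, in view of \eqref{blocks}. Otherwise \eqref{maz}, \eqref{blocks},
Lemma~\ref{lem:decay} and \eqref{logcac} give
\[
m_{j_l}^2\le C\ell_lE_{j_l-a}\le C\ell_le^{-c(l-k)}E_{j_{k+1}}
\le C\ell_le^{-c(l-k)}\ell_k^{-1}m_{j_k}^2 .
\]

Choose $M$ with $M-1\ge C_*^2$ and $1-1/M\ge e^{-c_*}$. Use the first inequality
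in \eqref{two} at each step where $\ell_{k+1}/\ell_k>M$, and the second on the
runs between these steps. Each such step, with the run that follows it, produces
a constant $C_*^2\le(1-1/M)M$. The last two blocks are handled by
\eqref{growth}. We arrive at
\begin{equation}\label{local}
m_k^2\le C\,\Theta_M(x,2^{-j})\,m_j^2\qquad(k\ge j).
\end{equation}

Now let $x\in\Omega$, let $u$ be in the domain of $A$, and put $f=Au$. Let
$u_i\in V_i$ solve $\E(u_i,v)=\int f\cdot v$ for $v\in V_i$. By \eqref{korn},
$\|u_i\|_2\le C4^{-i}\|f\|_2$. The fields $u-u_j$ and $u_i-u_{i+1}$ are solutions
in $G_j$ and $G_{i+1}$ respectively. Apply \eqref{local} to each, sum, and let
$k\to\infty$. As $\Theta_M$ is nondecreasing in $r$, we get, with $r=2^{-j}$,
\[
|u(x)|\le Cr^{-1}\Theta_M(x,r)^{1/2}\|(1+r^2A)u\|_2 .
\]
It follows that the kernel of $h(\sqrt A)$ at $(x,y)$ is at most
\begin{equation}\label{mult}
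Cr^{-2}\Theta_M(x,r)^{1/2}\Theta_M(y,r)^{1/2}
\sup_{\lambda\ge0}(1+r^2\lambda^2)^2|h(\lambda)| .
\end{equation}
Take the largest admissible $r\le\sqrt t$, so that $r^2\ge c(t\wedge1)$. If
$|x-y|\le\sqrt t$, the choice $h(\lambda)=e^{-t\lambda^2}$ proves \eqref{main1}.

Otherwise fix $2\sqrt\vartheta<s_1<s_2<\kappa_2^{-1/2}$, and a smooth function
$\chi$ equal to $0$ on $[0,s_1]$ and to $1$ on $[s_2,\infty)$. Put
\[
h(\lambda)=(4\pi t)^{-1/2}\int_\R\chi\Big(\frac{|s|}{|x-y|}\Big)
e^{-s^2/4t}\cos(s\lambda)\,ds .
\]
By \eqref{wave}, the kernel of $h(\sqrt A)$ at $(x,y)$ is $K(x,y,t)$. Four
integrations by parts bound the supremum in \eqref{mult} by
$Ce^{-\vartheta|x-y|^2/t}$. This proves \eqref{main1}.

Finally, $p_j=0$ when $2^{-j}<\dist(x,F)$. So the finite blocks in the definition
of $\Theta_M(x,r)$ have length at most $\ell=1+\log_2^+((r\wedge1)/\dist(x,F))$.
Each term in the supremum is then at most
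$\min(M^m,(1-1/M)^m\ell)\le\ell^{2\alpha}$, where $\alpha\in(0,1/2)$ is defined
by $M^{1-2\alpha}(1-1/M)^{2\alpha}=1$. This is \eqref{logb}. \qed

\subsection{Amplification}\label{sec:amp}
Assume (I) or (II). Let $T\ge5$ and $q\ge1$ be integers, and let $H\ge1$.
Consider $qT$ consecutive finite blocks at a point $x\in\bar G$. Put
$J_\nu=j_{\nu T}$, and call $[J_\nu,J_{\nu+1})$ the $\nu$th \emph{group}. With a
small constant $c_0$, set
\[
\varrho_\nu=\min\Big(H,\frac{\ell_{\nu T+T-2}}{\ell_{\nu T+2}}\Big),\qquad
\lambda_\nu=\begin{cases}c_0\varrho_\nu^{1/2}&\text{if }c_0\varrho_\nu^{1/2}\ge1,\\
c_0^T&\text{otherwise.}\end{cases}
\]
In the first case we call the group \emph{active}.

\begin{proposition}\label{prop:amp}
There is $c_0=c_0(G)\in(0,1)$, and there are $\kappa_1,\kappa_2,N,\epsilon_0$
depending only on $G,T,H$, with the following property. If $J_0-N-1>j_*$ and
$p_i\le\epsilon_0$ for $J_0-N-1\le i\le J_q$, then some tensor satisfying
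\eqref{ell} has a solution in $G_{J_0-N}$ with
\[
|U_{J_q}|\ge\tfrac14\,\lambda_0\cdots\lambda_{q-1}\,m_{J_0-N}>0 .
\]
\end{proposition}

We choose a large $C_1$ and then a small $c_0$, both depending only on $G$. We
put $\delta=e^{-4T}/H$, and choose in turn $\Lambda\ge1/\delta$ large, $n$ large,
and $\epsilon_0\le N^{-2}$ small, where $N=n^3$. In Steps 1--3 and in
Lemma~\ref{lem:fibre}, the constants $c,C$ depend only on $G$. The symbol $o(1)$
refers to $\epsilon_0\to0$ with the other parameters fixed, and is uniform in
$x,F,q$. Note that each block has length at least $1/\epsilon_0$.

\medskip\noindent\emph{Step 1. The tensor.}
Let $\Psi_0=\max_{J_0\le i<J_q}\psi_i$.

In case (I), put $\Psi=\Psi_0$, $\tilde\tau=\tau$ and $\cC=\emptyset$. There is
an arc $\cK$ of unit vectors, of length at least $c$, such that $y+r\omega\in G$
for $y\in\bar G\cap\bar B_{J_0}$, $\omega\in\cK$ and $0<r<2^{2-J_0}$.

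In case (II), let $\cK$ be the arc $[\pi/6,\pi/3]$. Take a Whitney decomposition
of $G$ into dyadic squares $Q$ of side $s_Q$, with
$100s_Q\le\dist(Q,\partial G)\le Cs_Q$. Two squares are \emph{neighbours} if they
share a segment. The \emph{core} $Q^\circ$ is the concentric square $(1-c)Q$. We
take $c$ so small that, for neighbours $Q,Q'$ and $\omega\in\cK$, some disc of
radius $cs_Q$ in $Q^\circ$ can slide parallel to $\omega$, inside $Q\cup Q'$,
into $Q'^\circ$. (Slide it through the midpoint of the common segment.) Let $\cC$
be the union of the cores. Let $\chi_Q$ be a Whitney partition of unity with
$\chi_Q=1$ on $Q^\circ$, and put
\[
\Psi=\sum_Q\frac{\chi_Q}{|Q|}\int_Q\Psi_0,\qquad
\tilde\tau=\sum_Q\chi_Q\min_{\supp\chi_Q}\big(\tau\wedge(J_q+1)\big).
\]
These extend continuously to $\partial G$, where they equal $\Psi_0$ and
$\tau\wedge(J_q+1)$. Since $p_{J_q-1}>0$, we have
$\dist(x,\partial G)\le2^{1-J_q}$. So $\tau$ varies by less than $1$ on each
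$\supp\chi_Q$ that meets $\{\tau\le J_q+1\}$.

In both cases $\tilde\tau\le\tau$, and on $\{\tau\le J_q+1\}$ we have
$\tilde\tau\ge\tau-1$ and $|\nabla\tilde\tau|\le C2^\tau$. On
$F\cap\{J_0\le\tau\le J_q\}$ we have $\tilde\tau=\tau$ and $\Psi=1$ q.e. Both
functions are constant on each core, and
\begin{equation}\label{Psi}
\int_{R_i}\big(|\nabla\Psi|^2+4^i\Psi^2\big)\le C\sum_{|l-i|\le2}\gamma_l=o(1)
\qquad(J_0\le i\le J_q).
\end{equation}
Let $Z=\{\Psi\le1/2\}$ and $Z'=\{\Psi>1/4\}$. These sets cover $G$, and $Z'$
occupies a fraction $o(1)$ of each of these rings.

Within a given group we number the blocks $0,\dots,T-1$, and we call the set
$\{j_k\le\tilde\tau<j_{k+1}\}$ \emph{zone} $k$. Fix two directions in the middle
half of $\cK$, at an angle at least $c$. In an active group, let $e$ be one of
them, to be selected in Step 3, and put
\[
\theta=C_1\varrho_\nu^{-1/2}\le C_1c_0,\qquad b=e+\theta e^\perp,\qquad
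d=e^\perp-\theta e .
\]
Then $b\cdot d=0$ and
\begin{equation}\label{budget}
\theta^{-2}\delta e^{4T}\le C_1^{-2},\qquad
\theta^{-2}/\ell_{T-2}\le C_1^{-2}/\ell_2 .
\end{equation}
In zones $0,\dots,T-2$ of an active group, let $\B(u,u)$ be $\delta|\ep|^2$ plus
the following terms, where $\ep=\ep(u)$:
\[
\begin{array}{ll}
\theta^2|\ep|^2+\Lambda(\ep e\cdot e)^2&\text{on $Z$, in zones $0$ and $1$;}\\[2pt]
\Lambda|\ep|^2&\text{on $Z$, in zones }2,\dots,T-2;\\[2pt]
\delta^{-1}(\ep b\cdot b)^2&\text{on $Z'$, in zones }1,\dots,T-2;\\[2pt]
\Lambda|\ep|^2&\text{on }\cC .
\end{array}
\]
Everywhere else put $\B(u,u)=|\ep|^2$, and call the remaining zones and their
blocks \emph{standard}. Then \eqref{ell} holds with $\kappa_1=\delta$ and
$\kappa_2=C\Lambda$.

An index is \emph{regular} if its distance from both ends of its block exceeds
$n+C$, for a large $C$. A group has at most $CnT$ other indices, and for them
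$I-S_iP_i=I+o(1)$.

\medskip\noindent\emph{Step 2. Upper bounds for $P_i$.}
For regular $i$ we claim that
\begin{align}
|P_i|&\le Cp_{i-2}&&\text{in a standard block,}\label{Pa}\\
|P_i|&\le C\delta^{-1}e^{4T}p_{i-2}&&\text{in blocks $0,\dots,T-2$ of an active group,}\label{Pb}\\
P_id\cdot d&\le C\delta e^{4T}p_{i-2}+C/\ell_{T-2}&&\text{in blocks $0,1$ of an active group.}\label{Pc}
\end{align}
Let $h:\R\to\R^2$ be piecewise linear, equal to $\xi$ up to $i+1$ and to $0$
beyond $J_q$. Then
\[
v=\xi-\big(1-\min(1,(\tilde\tau-i)_+)\,(2\Psi-1)_+\big)\,h(\tilde\tau)
\]
is admissible for $P_i$. It is constant on each core and equals
$\xi-h(\tilde\tau)$ on $Z$. We bound the terms containing $\Psi$ by \eqref{Psi}
and Lemma~\ref{lem:rings}. In particular, bringing $h$ linearly from $\xi'$ to
$0$ across a standard zone $k$ costs energy at most
\[
C|\xi'|^2(1/\ell_k+p_{j_k-2})\le C|\xi'|^2p_{j_k-2}\le C|\xi'|^2/\ell_{k-1}.
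\]

For \eqref{Pb} and \eqref{Pc}, keep $h=\xi$ until zone $T-1$ and bring it to $0$
there. The terms with $\Lambda$ vanish. If $\xi=d$, so does the term with
$\delta^{-1}$.

In the very last block, \eqref{Pa} follows from \eqref{PS} for the tensor
$|\ep|^2$. If the next block is standard, bring $h$ to $0$ there. Otherwise an
active group follows. In its zone $0$, move $h$ linearly from $\xi$ to
$\xi'=\xi-\theta^{-1}(b\cdot\xi)e^\perp$. Keep $h=\xi'$ until zone $T-1$, and
bring it to $0$ there. Since $\xi'-\xi\perp e$ and $\xi'\perp b$, the terms with
$\Lambda$ and $\delta^{-1}$ vanish. For $|\xi|=1$ we have $|\xi'|\le C/\theta$,
and the energy is at most
\[
Cp_{i-2}+C/\ell_0+C\theta^{-2}\delta e^{4T}p_{i-2}+C\theta^{-2}/\ell_{T-2}.
\]
By \eqref{budget}, \eqref{blocks} and \eqref{mono}, this is at most $Cp_{i-2}$.

\begin{lemma}\label{lem:fibre}
Let $i$ be a regular index of an active group.
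\begin{enumerate}[i)]
\item In blocks $0$ and $1$,
$S_i=\rho_i\,e^\perp\otimes e^\perp+O(\theta^{-2}\Lambda^{-1/4})+o(1)$, where
$c\le\theta^2\rho_i\le C$.
\item In blocks $2,\dots,T-2$, $|S_i|\le C/\Lambda+o(1)$.
\item In block $1$, $P_ie^\perp\cdot e^\perp\ge c\theta^2p_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app3}.\end{proof}

\noindent\emph{Step 3. One group.}
Put $\Pi_\nu=\Pi(J_\nu,J_{\nu+1})$, and suppose that the directions in all later
groups have been selected. We show that, given $\zeta\in\R^2$, we can select $e$
so that
\begin{equation}\label{gain}
|\Pi_\nu^T\zeta|\ge2\lambda_\nu|\zeta| .
\end{equation}
By \eqref{Pa}, the product over a standard block and its inverse are bounded by
$C$. This gives \eqref{gain} for an inactive group if $c_0$ is small.

For an active group write $\Pi_\nu=\Pi''\Pi'$, where
$\Pi''=\Pi(j_{T-1}+1,J_{\nu+1})$. The matrix $\Pi''$ does not depend on $e$, and
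$\zeta''=\Pi''^{\,T}\zeta$ satisfies $|\zeta''|\ge c|\zeta|$. In $\Pi'$, replace
$S_i$ by $\rho_ie^\perp\otimes e^\perp$ for regular $i$ in blocks $0$ and $1$,
and by $0$ for all other $i$. The bound \eqref{Pb} does not involve $\Lambda$.
So, by Lemma~\ref{lem:fibre}, this changes $\Pi'$ by at most
$C(T,H)\Lambda^{-1/4}+o(1)\le1$.

Apply the modified factors successively to $e$. The resulting vectors have the
form $\theta^{-1}(y_ie^\perp-d)$, where initially $y_i=1$, and
\[
y_{i+1}=(1-\alpha_i)y_i+\rho_iP_id\cdot e^\perp,\qquad
\alpha_i=\rho_iP_ie^\perp\cdot e^\perp\in[0,1].
\]
Put $\beta_i=\rho_iP_id\cdot d$. By the Cauchy--Schwarz inequality,
$|\rho_iP_id\cdot e^\perp|^2\le\alpha_i\beta_i$. Convexity of the square then
gives $y_{i+1}^2\le(1-\alpha_i)y_i^2+\beta_i$.

Lemma~\ref{lem:fibre} shows that $\sum\alpha_i\ge c$. From \eqref{Pc},
\eqref{budget} and $\ell_0+\ell_1\le C\ell_2$ we get $\sum\beta_i\le CC_1^{-2}$.
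The final value $y$ thus satisfies $y^2\le e^{-c}+CC_1^{-2}$. For large $C_1$ it
follows that $1-y\ge c$, and
\[
\big|\Pi'e+(1-y)\theta^{-1}e^\perp\big|\le2 .
\]
One of the two choices of $e$ has $|\zeta''\cdot e^\perp|\ge c|\zeta''|$. For
that choice,
\[
|\Pi_\nu^T\zeta|\ge|\zeta''\cdot\Pi'e|\ge(c/\theta-2)|\zeta''| .
\]
This gives \eqref{gain} when $c_0$ is small in terms of $C_1$.

\medskip\noindent\emph{Step 4. Iteration.}
Constants may now depend on $G,T,H$, but not on $n$ or $q$. Let $\mathfrak l(u)$
be the first component of $U_{J_q}$. Let $\cN_\nu$ be the least constant such
that $|\mathfrak l(u)|\le\cN_\nu\|u\|_{(J_\nu)}$ for all solutions in
$G_{J_\nu-N}$.

Put $u_\nu^\xi=\xi-v^\xi$, where $v^\xi$ is the minimizer for $P_{J_\nu-N-1}$.
This is a solution in $G_{J_\nu-N}$, and $\|\nabla v^\xi\|_2\le C|\xi|/N$. By
\eqref{poin} and \eqref{korn}, both $\|v^\xi\|_{(J_\nu)}$ and the mean of $v^\xi$
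over $G_{J_\nu}$ are $O(n^{-1/2}|\xi|)$. Define $\zeta_\nu$ by
$\zeta_\nu\cdot\xi=\mathfrak l(u_\nu^\xi)$, so that $|\zeta_\nu|\le2\cN_\nu$.

Every group ends with a long standard block. Hence $\zeta_\nu$ and $\cN_\nu$ do
not depend on the directions in the groups before the $\nu$th. We may therefore
select the directions for $\nu=q-1,\dots,0$ in turn, so that \eqref{gain} holds
with $\zeta=\zeta_{\nu+1}$.

Let $u$ be a solution in $G_{J_\nu-N}$ and $\xi=\Pi_\nu U_{J_\nu}$. Apply
$\mathfrak l$ to $u-u_{\nu+1}^\xi$. Lemma~\ref{lem:transfer} gives
\[
|\mathfrak l(u)-\zeta_{\nu+1}\cdot\Pi_\nu U_{J_\nu}|
\le Cn^{-1/2}\cN_{\nu+1}\|u\|_{(J_\nu)} .
\]
So for some $C_2\ge1$,
\[
\cN_\nu\le C_2|\zeta_{\nu+1}|+C_2n^{-1/2}\cN_{\nu+1},\qquad
|\zeta_\nu-\Pi_\nu^T\zeta_{\nu+1}|\le C_2n^{-1/2}\cN_{\nu+1}.
\]
Also $|\zeta_q|\ge1/2$, and $\cN_q\le C_2$ by \eqref{growth}.

Put $C_3=2C_2c_0^{-T}$, and take $n$ so large that $C_2C_3n^{-1/2}\le c_0^T$. If
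$\cN_{\nu+1}\le C_3|\zeta_{\nu+1}|$, then
\[
|\zeta_\nu|\ge\lambda_\nu|\zeta_{\nu+1}|,\qquad
\cN_\nu\le2C_2|\zeta_{\nu+1}|\le C_3|\zeta_\nu| .
\]
By downward induction, $|\zeta_0|\ge\frac12\prod\lambda_\nu$. The solution
$u_0^\xi$ with $\xi=\zeta_0/|\zeta_0|$ has $\|u_0^\xi\|_{(J_0)}\le2$. This proves
Proposition~\ref{prop:amp}. \qed

\subsection{Proof of Theorem~\ref{thm2}}\label{sec:pf2}
Theorem~\ref{thm1} shows that a) implies b), and b) clearly implies c). For the
last implication we need a bound that is uniform in the tensor.

\begin{lemma}\label{lem:baire}
Fix $\kappa_1,\kappa_2$ and a continuous $w>0$ on $\Omega$. Suppose that
$t|K(y,y,t)|/w(y)^2$ is bounded on $\Omega\times(0,1]$ for each tensor satisfying
\eqref{ell}. Then there are $C$ and $j^*$ such that, for all these tensors, all
$x\in\bar G$ and all $j\ge j^*$, each solution in $G_j$ satisfies
$|u|\le Cw\,m_j$ a.e.\ in $\Omega\cap G_{j+3}$.
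\end{lemma}
\begin{proof}
The tensors satisfying \eqref{ell} form a complete metric space in $L^1(G)$.
Convergence in this space implies strong resolvent convergence, by the energy
estimate. Hence, for each integer $k$, the tensors for which
\[
|e^{-tA}f|\le k\,t^{-1/2}w\,\|f\|_2\quad\text{a.e., for all $f$ and }t\le1,
\]
form a closed set. By hypothesis these sets cover the space, so by Baire's
theorem one of them contains a ball. For large $j$, any given tensor agrees on
$G_j$ with a tensor in that ball, and we may use the latter. With $r=2^{-j}$, the
Laplace transform gives $|(1+r^2A)^{-1}f|\le Cr^{-1}w\|f\|_2$.

Let $v=\eta_ju\in V$, let $f$ be supported in $G_{j+3}$, and let
$\sqrt{\kappa_2}\,|s|\le r/8$. By \eqref{wave}, the field
$z=\int_0^s(s-s')\cos(s'\sqrt A)f\,ds'$ lies in $V_{j+1}$. Thus
\[
\langle v,(1-\cos s\sqrt A)f\rangle=\langle v,Az\rangle=\E(u,z)=0,
\]
which means that $\cos(s\sqrt A)v=v$ on $G_{j+3}$. Averaging in $s$ against a
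smooth bump, we get $v=h(r\sqrt A)v$ there, with a fixed Schwartz function $h$.
Hence $|u|\le Cr^{-1}w\|v\|_2\le Cw\,m_j$.
\end{proof}

Suppose that \eqref{W} fails for some $M$. Put
$t_k=\log\min(M,\ell_{k+1}/\ell_k)$. Let $s_m$ be the supremum of
$t_0+\dots+t_{m-1}$ over all $x$ and $j_0$ for which $\ell_0,\dots,\ell_m$ are
finite. The sequence $s_m\le m\log M$ is subadditive, and $s_m+m\log(1-1/M)$ is
unbounded above. By Fekete's lemma,
\[
\beta=\lim s_m/m=\inf s_m/m>0 .
\]

Fix $m$ and let $l\to\infty$. Choose $x$ and $j_0$ with
$\sum_{k<2ml}t_k\ge2\beta ml-1$. Bounding heads and tails of this sum by the
numbers $s_k$, we see that $t_0+\dots+t_{k-1}=\beta k+o(l)$, uniformly for
$k\le2ml$. This has two consequences for large $l$. First, one of the $l$
consecutive runs of $m$ terms in the second half has sum at least $\beta m-1$.
Second, $\ell_k\to\infty$ uniformly for $ml-2\le k\le2ml$. By \eqref{mono} and
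\eqref{blocks}, $p_i\to0$ uniformly on the blocks $ml-1,\dots,2ml$. Taking
$m=qT$, we find for any $q,T,H$ a run of $q$ groups that satisfies the hypotheses
of Proposition~\ref{prop:amp}, has $J_0$ as large as we wish, and has
$\sum t_k\ge\beta qT-1$.

Let $H=e^{\beta T/2}$, and let $\varphi$ be the fraction of these groups with
$\varrho_\nu<H$. The sum of the $t_k$ over any group is at most $s_T$. If
$\varrho_\nu<H$, it is at most $\beta T/2+4\log M$. Therefore, for large $T$,
\[
\varphi\le\frac{s_T-\beta T+1}{s_T-\beta T/2-4\log M},
\]
and the right side tends to $0$ as $T\to\infty$. We can thus fix $T$,
independently of $q$, so that
\[
\frac1q\sum_\nu\log\lambda_\nu
\ge(1-\varphi)\Big(\frac{\beta T}4+\log c_0\Big)+\varphi T\log c_0\ge1 .
\]
Proposition~\ref{prop:amp} now provides tensors with fixed $\kappa_1,\kappa_2$,
and solutions in arbitrarily small discs, such that
$|U_{J_q}|\ge\frac14e^qm_{J_0-N}>0$. As $q$ is arbitrary, the conclusion of
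Lemma~\ref{lem:baire} is false for $w=1$. Hence c) fails. \qed

\begin{proof}[Proof of Remark~\ref{rem:sharp}]
Take $x=0$ and $\alpha<\alpha'<1/2$. By Example~2 of Section~\ref{sec:ex}, with
$H=C^T$ we have $\varrho_\nu\ge cJ_{\nu+1}/J_\nu\ge c(1+c)^T$. For large $T$ it
follows that $\lambda_\nu\ge(J_{\nu+1}/J_\nu)^{\alpha'}$. Fix a large $J_0$.
Proposition~\ref{prop:amp} gives solutions with
$|U_{J_q}|\ge\frac14(J_q/J_0)^{\alpha'}m_{J_0-N}>0$ for all $q$. Let
$w(y)=\log^\alpha(2+1/\dist(y,F))$. Since $\dist(y,F)\ge y_2$, the mean of $w$
over $G_{J_q}$ is at most $CJ_q^\alpha$. So the conclusion of
Lemma~\ref{lem:baire} is false for this $w$, and its hypothesis fails for some
tensor.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
It suffices to prove \eqref{local} with $1$ in place of $\Theta_M$, for all large
$j$. The rest of the proof of Theorem~\ref{thm1} then applies.

Fix $n$ and $\epsilon>0$. The matrix $S_i$ is determined by the set
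$G_i\setminus G_{i+n}$ and the tensor on it, both rescaled to unit size. For
large $i$, the rescaled tensor is uniformly close to its value at $x$. If
$2^{-i}<\dist(x,\partial G)$, the rescaled set is a fixed annulus. If $2^{-i}$ is
much larger than $\dist(x,\partial G)$, it is carried onto a fixed half annulus
by a map that preserves $|y-x|$ and is $C^1$-close to the identity. By
\eqref{korn}, these perturbations change $\E(v,v)$ by a small relative amount.
So the large indices, apart from boundedly many consecutive ones, form at most
two intervals on each of which $|S_i-S_{i'}|\le\epsilon$. This is uniform in $x$.
It is enough to prove $m_k\le Cm_j$ for $j\le k$ in one such interval.

Let $S=S_j$ and $|Y|_S^2=S^{-1}Y\cdot Y$. By \eqref{PS},
\begin{align*}
|(I-S_iP_i)Y|_S^2&\le|Y|_S^2-2P_iY\cdot Y+C(\epsilon+p_i)p_i|Y|^2\\
&\le\big(1-cp_{i+1}+C(\epsilon+p_i)p_i\big)|Y|_S^2 .
\end{align*}
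For small $\epsilon$ and large $n$, we therefore have
$|\Pi(J,J')|\le Ce^{-cW(J,J')}$ in the setting of Lemma~\ref{lem:transfer}.
Choose $W_0$, and then $n$, so that this lemma gives
$\|u\|_{(J')}\le\|u\|_{(J)}$ whenever $W_0-1\le W(J,J')\le W_0$.

Let $l$ be the last index in $[j,k]$ with $p_l>N^{-2}$, or $l=j$ if there is
none. Then $m_l\le CNm_j$. This is clear if $l\le j+a$, and otherwise follows
from \eqref{maz} and $E_{l-a}\le E_{j+1}\le Cm_j^2$. Beyond $l$, iterate
$\|u\|_{(J')}\le\|u\|_{(J)}$, and use \eqref{growth} on the last, incomplete
stretch. This gives $m_k\le Cm_l$. \qed

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:rings}}\label{app1}
We may assume $p_j>0$. Let $\bar\phi_i$ be the mean of $\phi_j$ over $B_i$, and
form the numbers $g_i$ for $\phi_j$ using full discs. By \eqref{poin} in the
plane, $\sum g_i^2\le Cp_j$ and $\bar\phi_i\le C((i-j+2)p_j)^{1/2}$. For a small
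$c$ we thus have $\bar\phi_{i-1}\le1/2$ when $j<i<j+c/p_j$. For these $i$, the
function
\[
(\eta_{i-1}-\eta_{i+1})\min(1,2|\phi_j-\bar\phi_{i-1}|)
\]
competes with $\psi_i$, and its energy is at most
$C(g_{i-1}^2+g_i^2+g_{i+1}^2)$. Hence $\sum_{j\le i<j+c/p_j}\gamma_i\le Cp_j$.

Put $i_0=j$ and $i_{l+1}=i_l+\lceil c/p_{i_l}\rceil$, stopping if $p_{i_l}=0$. It
remains to bound $\sum_{i_l\le k}p_{i_l}$. If $p_{i_{l+1}}>p_{i_l}/2$, then
\eqref{mono} gives $1/p_i\le C/p_{i_l}$ for $i_l\le i<i_{l+1}$, so that
$W(i_l,i_{l+1})\ge c'$. There are at most $CW(j,k)$ such steps before $k$. At
every other step $p_{i_l}$ is at least halved. By \eqref{mono}, the sum is at
most $C(1+W(j,k))e^{W(j,k)}p_j$. \qed

\subsection{Proof of Lemma~\ref{lem:green}}\label{app2}
Fix a unit vector $\xi$. For $l\ge j-2$, let $w_l\in H_{j-2}$ solve
\[
\E(w_l,v)=\frac1{|R_l|}\int_{R_l}\xi\cdot v\qquad(v\in H_{j-2}),
\]
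and put $\Gamma\xi=w_{k+3}$. The stated identity is then clear. Let
$z_l=w_{l+1}-w_l$. Since $|\E(z_l,v)|\le Cg_l(v)$, we have
$\|\nabla z_l\|_2\le C$. We claim that
\[
\|\nabla z_l\|_{L^2(R_i)}\le Ce^{-c|i-l|}.
\]
For $i\ge l+2$ this is Lemma~\ref{lem:decay}, because $z_l$ is a free solution in
$G_{l+2}$. For $i<l-a$, take a matrix field $h\in L^2(R_i)$, and let
$v\in H_{j-2}$ represent the functional $\int h:\nabla(\cdot)$ with respect to
$\E$. Then $v$ is a free solution in $G_{i+1}$, and
\[
\Big|\int h:\nabla z_l\Big|=|\E(z_l,v)|\le CE_{l-a}(v)^{1/2}
\le Ce^{-c(l-i)}\|h\|_2 .
\]
This proves the claim. The field $w_{j-2}$ obeys the same bound with $l=j-2$.

Summing, we get $\|\nabla\Gamma\|_{L^2(R_i)}\le C$ for all $i$. By \eqref{poin},
$g_i(\Gamma)+|\Gamma_{i+1}-\Gamma_i|\le C$. If $j\le i\le k$ and
$y\in G_{i-1}\setminus G_{i+2}$, then $\Gamma\xi$ is a free solution in
$G\cap B(y,2^{-i-3})$ with bounded energy. Lemma~\ref{lem:decay} and
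\eqref{poin}, centred at $y$, show that $\Gamma(y)$ is within $C$ of the mean of
$\Gamma$ over that set. This mean is within $Cg_{i-2}(\Gamma)$ of $\Gamma_i$.
\qed

\subsection{Proof of Lemma~\ref{lem:fibre}}\label{app3}
We begin with reductions common to both cases. By the definition of $S_i$,
\begin{equation}\label{Sdual}
S_i\omega\cdot\omega=\sup\Big\{\frac{(\omega\cdot\xi)^2}{n\,\E(v,v)}:
0\ne v\in H_i,\ v\text{ equals a constant $\xi$ on }G_{i+n}\Big\}.
\end{equation}
In blocks $0$ and $1$, take $v=\min(1,(\tilde\tau-i)_+/(n-1))\,e^\perp$. This
field is constant on cores and has $\ep(v)e\cdot e=0$. Since $Z'$ has small
area, $\E(v,v)\le C\theta^2/n+o(1)$. Hence
$\rho_i:=S_ie^\perp\cdot e^\perp\ge c\theta^{-2}$. As $S_i$ is positive definite,
i) reduces to the upper bounds
\begin{equation}\label{Sup}
|S_i|\le C\theta^{-2}+o(1),\qquad S_ie\cdot e\le C\theta^{-2}\Lambda^{-1/2}+o(1).
\end{equation}

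For iii), let $u$ be the minimizer for $P_ie^\perp\cdot e^\perp$. Block $T-2$ is
long, so by \eqref{poin} its second half contains a regular index $l$ with
$g_l^2\le o(1)\E(u,u)$. Put
\[
v=(1-\eta_l)u+\eta_lU_l,\qquad X=F\cap\{i+1\le\tau\le l\}.
\]
Then $v\in H_i$, $\E(v,v)\le2\E(u,u)=o(1)$, and $b\cdot v=\theta$ q.e.\ on $X$.
The gradient of $v$ vanishes outside $G_i\setminus G_{l+1}$, which lies in zones
$1,\dots,T-2$. By \eqref{blocks} and \eqref{mono},
\[
p_l\le C/\ell_{T-2}\le Cc_0^2/\ell_2\le Cc_0^2p_{i+1}.
\]
Subadditivity of capacity gives $\capa(X,B_i)\ge cp_{i+1}-Cp_l\ge c'p_{i+1}$ for
small $c_0$. It remains to prove
\begin{equation}\label{goal}
\theta^2p_{i+1}\le C\,\E(v,v).
\end{equation}

\medskip\noindent\emph{Case \textup{(I)}.}
We use the classical radial stress fields of Flamant. For a bounded function $k$
on the unit circle, supported in $\cK$, put
\[
\sigma_k(z)=k(z/|z|)\,\frac{z\otimes z}{|z|^3},\qquad
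\bar k=\int k(\omega)\,\omega\,d\omega .
\]
Let $\mu$ be a probability measure on $\bar G\cap\bar B_{i+1}$. Integrating
$\frac{d}{dr}\,v(y+r\omega)\cdot\omega=\ep(v)\omega\cdot\omega$ along rays, we get
\begin{equation}\label{ray}
\bar k\cdot\int v\,d\mu=-\int_{G_i}(\mu*\sigma_k):\ep(v)\qquad(v\in H_i).
\end{equation}
By smooth approximation, this holds if $\mu$ has finite logarithmic energy, or if
$\mu=\delta_x$ and $v$ is constant near $x$.

Let $k_{\omega,s}$ be constant on the arc of length $s$ centred at $\omega$, zero
elsewhere, and normalized by $\bar k_{\omega,s}=\omega$. For $k=k_{\omega,s}$ and
any symmetric matrix $\ep$,
\begin{equation}\label{narrow}
\|k\|_2^2\le C/s,\qquad
|\sigma_k:\ep|\le C|\sigma_k|\big(|\ep\omega\cdot\omega|+s|\ep|\big).
\end{equation}
Also, every unit vector is $\bar k$ for some $k$ with $|k|\le C$.

First take $\mu=\delta_x$. The $L^2$ norm of $\mu*\sigma_k$ on
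$G_i\setminus G_{i+n}$ is at most $Cn^{1/2}\|k\|_2$, and on the part outside $Z$
it is $o(1)$. Insert \eqref{ray} in \eqref{Sdual}. Functions with $|k|\le C$ give
ii) and the first bound in \eqref{Sup}. The function $k_{e,s}$ gives
\[
S_ie\cdot e\le Cs^{-1}(\Lambda^{-1}+s^2\theta^{-2})+o(1),
\]
and $s=\Lambda^{-1/2}$ yields the second bound.

For \eqref{goal}, let $\mu$ be the equilibrium probability measure of $X$. Then
\[
\iint\log\frac{2^{2-i}}{|y-y'|}\,d\mu(y)\,d\mu(y')\le\frac C{p_{i+1}} .
\]
Consider $\int_{B_i}|\sigma_k(z-y)||\sigma_k(z-y')|\,dz$. The region
$|z-y|\le2|y-y'|$ contributes at most $C\|k\|_\infty^2$. By the Cauchy--Schwarz
inequality, the rest contributes at most $\|k\|_2^2\log(2^{2-i}/|y-y'|)$. Hence
\begin{equation}\label{conv}
\big\|\mu*|\sigma_k|\big\|_{L^2(B_i)}^2\le C\|k\|_2^2/p_{i+1}+C\|k\|_\infty^2 .
\end{equation}
Let $k_1=|b|\,k_{b/|b|,\delta}$ and $k_2=k_{e,\delta}$. Choose $k_3$ with
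$\bar k_3=e^\perp$ and $|k_3|\le C$, and put $k_0=k_1-k_2-\theta k_3$. Write
$\Sigma_m=\mu*\sigma_{k_m}$ and $\chi=\min(1,(4\Psi-1)_+)$. By \eqref{ray},
\[
-\theta=\int\chi\,\Sigma_1:\ep(v)+\int(1-\chi)(\Sigma_2+\theta\Sigma_3):\ep(v)
+\int(1-\chi)\,\Sigma_0:\nabla v .
\]
We have $\{\chi>0\}\subset Z'$ and $\{\chi<1\}\subset Z$. In zones
$1,\dots,T-2$, the density $C\B(v,v)$ dominates
$\delta^{-1}(\ep b\cdot b)^2+\delta|\ep|^2$ on $Z'$, and
$\delta^{-1}(\ep e\cdot e)^2+(\delta+\theta^2)|\ep|^2$ on $Z$. So, by
\eqref{narrow} and \eqref{conv}, the first two integrals are at most
$C(\E(v,v)/p_{i+1})^{1/2}$ in absolute value when $\epsilon_0$ is small.

Since $\bar k_0=0$, the angular primitive $w$ of $k_0(\omega)\omega$ is a bounded
function, homogeneous of degree zero, that vanishes outside the cone over $\cK$.
The rows of $\sigma_{k_0}$ are the rotated gradients of the components of $w$.
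Integrate by parts in the third integral, for each vertex $y\in X$. There are no
boundary terms, because $w(\cdot-y)$ vanishes on the sides of the cone and the
cone stays in $G$ as far as $\supp v$ extends. The third integral is therefore at
most
\[
C\|\nabla\chi\|_{L^2(G_i\setminus G_{l+1})}\|\nabla v\|_2=o(1)
\]
in absolute value. Since $\theta\ge H^{-1/2}$, this proves \eqref{goal}.

\medskip\noindent\emph{Case \textup{(II)}.}
For a field $v$, let $\pi_Q$ be the rigid displacement with the same mean $v_Q$
and the same mean rotation $r_Q$ as $v$ on $Q^\circ$. For neighbours $Q,Q'$ and
$\omega\in\cK$,
\begin{multline}\label{pair}
s_Q^2|r_Q-r_{Q'}|^2+\sup_{Q\cup Q'}|\omega\cdot(\pi_Q-\pi_{Q'})|^2\\
\le C\int_{Q^\circ\cup Q'^\circ}|\ep(v)|^2
+C\int_{Q\cup Q'}(\ep(v)\omega\cdot\omega)^2 .
\end{multline}
To see this, apply Korn's inequality on the two cores, and integrate
$\partial_\omega(\omega\cdot v)=\ep(v)\omega\cdot\omega$ along the sliding disc.
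As $\omega\cdot\pi_{Q'}$ is constant in the direction $\omega$, the right side of
\eqref{pair} bounds the mean square of $\omega\cdot(\pi_Q-\pi_{Q'})$ on the disc.
This function is affine, with gradient of length $|r_Q-r_{Q'}|$, and \eqref{pair}
follows.

A bounded connected $(\epsilon,\delta)$-domain is a John domain. Follow a John
curve from a point within $2^{-J_q}$ of $x$. At arc length $s\ge C2^{-J_q}$, its
distances from $x$ and from $\partial G$ are both comparable to $s$. We obtain a
chain of at most $Cn$ distinct neighbouring squares, starting inside $G_{i+n}$
and ending outside $B_i$. Each of them has size comparable to its distance from
$x$ and lies in $G_{i-C}\setminus G_{i+n+C}$. On such squares $\Psi=o(1)$, so the
chain lies in $Z$. For $v$ as in \eqref{Sdual}, evaluate the differences
$\omega\cdot(\pi_Q-\pi_{Q'})$ at $x$ and sum along the chain. By \eqref{pair},
\[
(\omega\cdot\xi)^2\le Cn\Big(\int_{\cC}|\ep(v)|^2
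+\int_Z(\ep(v)\omega\cdot\omega)^2\Big).
\]
Taking $\omega=e$, and then two separated directions in $\cK$, we obtain
\eqref{Sup} and ii).

Now let $v$ be the field in \eqref{goal}. If $\pi_Q\ne\pi_{Q'}$ for two
neighbours, then $Q\cup Q'$ lies in zones $1,\dots,T-2$. By Poincar\'e's
inequality for $\Psi_0$, the oscillation of $\Psi$ on $Q\cup Q'$ is $o(1)$. So
$Q\cup Q'$ lies in $Z'$ or in $Z$. In the first case use \eqref{pair} with
$\omega=b/|b|$. In the second, write $b=e+\theta e^\perp$; use \eqref{pair} with
$\omega=e$, and with two separated directions for the term $\theta e^\perp$.
Either way,
\[
s_Q^2|r_Q-r_{Q'}|^2+\sup_{Q\cup Q'}|b\cdot(\pi_Q-\pi_{Q'})|^2
\le C\int_{Q\cup Q'}\B(v,v).
\]
A John domain supports the improved Poincar\'e inequality \cite{HS}
\[
\inf_{s\in\R}\|f-s\|_{L^2(G)}\le C\|\dist(\cdot,\partial G)\,\nabla f\|_{L^2(G)} .
\]
Apply it to $f=\sum\chi_Qr_Q$, which vanishes on more than half of $G$. We get
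$\sum s_Q^2r_Q^2\le C\E(v,v)$. Since $v_Q$ is the value of $\pi_Q$ at the centre
of $Q$, it follows that
\[
\sum_{Q,Q'\text{ neighbours}}|b\cdot(v_Q-v_{Q'})|^2\le C\,\E(v,v).
\]
Thus $w=\sum\chi_Q\,b\cdot v_Q$ satisfies $\|\nabla w\|_2^2\le C\E(v,v)$, and $w$
vanishes outside $B_{i-1}$. At every Lebesgue point of $v$ on $\partial G$, the
function $w$ has the Lebesgue value $b\cdot v$. Because $X\subset\partial G$, we
have $w=\theta$ q.e.\ on $X$. Now \eqref{caplow}, together with
$\capa(X,B_{i-1})\ge c\,\capa(X,B_i)\ge c'p_{i+1}$, gives \eqref{goal}. \qed

\end{document}
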